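# Self-similar dendrites and quadratic Julia sets: when the conjugacy is quasisymmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the two pieces of the attractor of $\{\lambda z-1,\lambda z+1\}$ meet in one point. The attractor is then a dendrite carrying a natural two-to-one map. Eroğlu, Rohde and Solomyak proved that this map is quasisymmetrically conjugate to a quadratic polynomial when it is postcritically finite, and asked whether this always holds. We show that the answer is no: it fails on a set of parameters of positive Hausdorff dimension. We also prove the statement that does hold for every parameter. A conjugacy always exists, it is always quasisymmetric for the inner diameter metric, and it is quasisymmetric for the Euclidean metric exactly when an explicit number $\Delta(\lambda)$ is positive.

## 1. Introduction

### Setting

We identify a bounded sequence $x=(x_n)_{n\ge0}$ with the power series $x(z)=\sum x_nz^n$, and write $\sigma$ for the shift. For $0<|\lambda|<1$ put
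$$A=\{x(\lambda):x_n=\pm1\},\qquad A_\pm=\pm1+\lambda A,\qquad D=\{x(\lambda):x_n\in\{-1,0,1\}\}.$$
Let $\mathcal T$ be the set of $\lambda$ for which $A_+\cap A_-$ is a single point. By symmetry this point is $0$. For $\lambda\in\mathcal T$ the set $A$ is a dendrite, and
$$q(z)=(\pm z-1)/\lambda\qquad(z\in A_\pm)$$
is a continuous even map of $A$ onto itself. This is the system of [ERS] after the change of variable $z\mapsto(1-\lambda)^{-1}-2z$.

Write $o_n=q^n(0)$. The map $q$ is *postcritically finite* (p.c.f.) if $\{o_n\}$ is finite. Let $J_c$ be the Julia set of $p_c(z)=z^2+c$.

In a dendrite, $[z,z']$ denotes the unique arc from $z$ to $z'$. The *inner diameter metric* is $\rho(z,z')=\operatorname{diam}[z,z']$. The dendrite has *bounded turning* if $\rho(z,z')\le L|z-z'|$ for some constant $L$. A homeomorphism $\varphi$ of metric spaces is *quasisymmetric* if, for some homeomorphism $\eta$ of $[0,\infty)$,
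$$d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(\varphi x,\varphi y)\le\eta(t)\,d(\varphi x,\varphi z).$$
Quasisymmetric maps preserve bounded turning.

### Previous results

Bandt [B] introduced $q$ and stated that it is conjugate to some $p_c|J_c$. His argument uses a theorem of Kameyama [K] and covers only the p.c.f. case (see [ERS, §5]).

The main theorem of Eroğlu, Rohde and Solomyak [ERS, Theorem 1.1] says that in the p.c.f. case the conjugacy is quasisymmetric and extends quasiconformally to the sphere. They also obtained a quasisymmetric conjugacy under two hypotheses: realizability of the kneading sequence, and a separation estimate amounting to $\Delta(\lambda)>0$ below. This covers an uncountable set $\mathcal T_0\subset\mathcal T$ found by Solomyak [So] and recalled in §4.1. They left two questions open.

1. Does their Theorem 1.1 hold for every $\lambda\in\mathcal T$? [ERS, §1]
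2. Does a connected attractor of $\{\lambda z+d_j\}_{j=1}^m$ with finite overlap set always have bounded turning? [ERS, §6]

I know of no later answer to either question; see [Si] for a recent survey of the subject. Calegari and Walker [CW] linearize the induced dynamics on the circle of prime ends when $\lambda$ lies on the boundary of the connectedness locus, and refer to [ERS] for the conjugacy. Self-similar sets without bounded turning are known for other types of systems, for example [WX].

### New results

Let $\lambda\in\mathcal T$. Let $f$ be the $\pm1$ sequence with $f_0=1$ and $f(\lambda)=0$; it is unique (§2). Put $\xi_n=(\sigma^nf)(\lambda)=\pm o_n$ and
$$\Delta(\lambda)=\inf\{\operatorname{dist}(\xi_n,\,d+\lambda D):\ n\ge1,\ d\in\{-1,0,1\},\ d\ne f_n\}.$$

**Theorem A.** *Let $\lambda\in\mathcal T$ be arbitrary.*

1. *There are $c\in\mathbb C$ and a homeomorphism $\varphi:J_c\to A$ with $\varphi\circ p_c=q\circ\varphi$.*
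2. *Every such conjugacy is quasisymmetric from $(J_c,|\cdot|)$ to $(A,\rho)$.*
3. *The following are equivalent:*
   - *(a) some, equivalently every, such conjugacy is quasisymmetric for the Euclidean metrics;*
   - *(b) $A$ has bounded turning;*
   - *(c) $\Delta(\lambda)>0$.*
4. *If $q$ is not p.c.f., then $\varphi$ can be chosen to extend to an orientation-preserving homeomorphism of the sphere. It has a quasiconformal extension if and only if $\Delta(\lambda)>0$.*

**Theorem B.** *Let $\mathcal N$ be the set of $\lambda\in\mathcal T$ for which $A$ does not have bounded turning. Every neighbourhood of every point of $\mathcal T_0$ meets $\mathcal N$ in a set of Hausdorff dimension greater than $0.43$. For $\lambda\in\mathcal N$, the system $(A,q)$ is not quasisymmetrically conjugate to any $(J_c,p_c)$.*

Theorem A removes the kneading hypothesis of [ERS], establishes Bandt's statement in general, and shows that the separation estimate is necessary as well as sufficient. Theorem B answers both questions negatively, the second already for two maps with a one-point overlap.

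Here is an explicit member of $\mathcal N$. Define words by
$$W_0=333,\qquad W_{j+1}=W_j\,4\,5\,W_j\,333333.$$
Let $f$ be the $\pm1$ sequence starting with $+1$ whose runs of equal signs have lengths $1,1,3$, followed by the letters of $\lim W_j$. Then $f$ has exactly one zero within $10^{-3}$ of the number $\lambda_0\approx0.366876+0.520259i$ of §4.1, and this zero lies in $\mathcal N$.

## 2. Tools

We use the following known results.

**(F1)** For $\lambda\in\mathcal T$, the set $A$ is a dendrite [BK], and $\delta:=\inf_{n\ge1}|o_n|>0$ ([BR]; see [ERS, §3 and §5.1]). If $q$ is p.c.f., it is conjugate to some $p_c|J_c$ ([K]; see [ERS, §5]).

**(F2)** [P, Theorem 2.1 and Proposition 2.5] The exterior Riemann map of a planar dendrite $X$ extends continuously to the circle $\mathbb T=\mathbb R/\mathbb Z$. The boundary map $\gamma:\mathbb T\to X$ is onto and is constant on no arc. For $a\in X$, it maps the components of $\mathbb T\setminus\gamma^{-1}(a)$ onto the components of $X\setminus\{a\}$, and this correspondence is bijective.

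**(F3)** [GZ, Theorem 1.1] Suppose $\theta\in\mathbb T$ has infinite orbit under doubling and is not in the closure of $\{2^n\theta:n\ge1\}$. Then there is $c$ in the Mandelbrot set such that all cycles of $p_c$ are repelling, the critical point is non-recurrent, and the dynamical ray of angle $\theta$ lands at $c$.

**(F4)** ([CJY], with [NV, Theorem 4.5]) Suppose $p_c$ has no parabolic cycle and $0\in J_c$ is non-recurrent. Then $J_c$ is a dendrite of bounded turning. Moreover, there are $\epsilon,C,N>0$ and $\vartheta<1$ such that, for $x\in J_c$ and $n\ge0$, every component $U$ of $p_c^{-n}(B(x,\epsilon))$ satisfies $\operatorname{diam}U\le C\vartheta^n$ and $\deg(p_c^n|U)\le N$.

**(F5)** ([GNV, Theorem 4.2], with [NV, Theorem 4.5]) Suppose a quasisymmetric map between planar dendrites of bounded turning extends to an orientation-preserving homeomorphism of the sphere. Then it has a quasiconformal extension to the sphere.

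Let $\lambda\in\mathcal T$. A *cylinder* of generation $n$ is the copy of $\lambda^nA$ in $A$ obtained by fixing the first $n$ coefficients. A connected subset of $A\setminus\{0\}$ lies in one of $A_\pm$.

The sequence $f$ is unique. Indeed, if two candidates first differed at $n\ge1$, then $\xi_n\in A_+\cap A_-=\{0\}$, contrary to (F1).

The next lemma is a form of [ERS, Lemma 3.4].

**Lemma 1.** *If $K\subset A$ is a continuum and $\operatorname{diam}q^j(K)<\delta$ for $0\le j\le n$, then*
$$\tfrac12|\lambda|^{-n}\operatorname{diam}K\le\operatorname{diam}q^n(K)\le2|\lambda|^{-n}\operatorname{diam}K .$$

*Proof.* At most one of the sets $q^j(K)$ contains $0$, since otherwise one of them would contain both $0$ and some $o_i$ with $i\ge1$. On each of the other sets, $q$ is a similarity of ratio $|\lambda|^{-1}$. On the exceptional set, the identity $|q(z)-q(0)|=|z|/|\lambda|$ gives the same scaling of diameters up to a factor $2$. ∎

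## 3. The bounded turning criterion

**Proposition 2.** *For $\lambda\in\mathcal T$, with the convention $1/0=\infty$,*
$$\frac{\delta}{2\Delta(\lambda)}\ \le\ \sup_{z\ne z'}\frac{\rho(z,z')}{|z-z'|}\ \le\ \frac{\operatorname{diam}A}{\Delta(\lambda)} .$$

The upper bound is the argument of [ERS, Theorem 6.1].

*Proof.* Suppose a $\{-1,0,1\}$ sequence $g$ first differs from $f$ at an index $n\ge1$. Then $g(\lambda)=\lambda^n((\sigma^ng)(\lambda)-\xi_n)$. Hence $\Delta(\lambda)$ is the infimum of $|g(\lambda)|/|\lambda|^n$ over all such $g$.

*Upper bound.* Let $z=a(\lambda)$ and $z'=a'(\lambda)$ be distinct points of $A$. Deleting a common initial segment of $a$ and $a'$ does not change the ratio, so assume $a_0=1$ and $a_0'=-1$. The sequence $g=(a-a')/2$ first differs from $f$ at some $n\ge1$, and $a_k=f_k=-a_k'$ for $k<n$. So each of $z,z'$ shares a cylinder of generation $n$ with $0$. Therefore $\rho(z,z')\le2|\lambda|^n\operatorname{diam}A$, whereas $|z-z'|=2|g(\lambda)|\ge2\Delta(\lambda)|\lambda|^n$.

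*Lower bound.* Given $g$ and $n$, write $g=(a-a')/2$ with $\pm1$ sequences $a,a'$. Replacing $(a,a')$ by $(-a',-a)$ if necessary, assume $a_n\ne f_n$. Put $z=a(\lambda)\in A_+$ and $z'=a'(\lambda)\in A_-$.

The arc $[z,z']$ contains $[z,0]$, which is a copy of $[(\sigma^na)(\lambda),\xi_n]$ scaled by $|\lambda|^n$. The endpoints of this last arc lie in opposite pieces, so it contains $0$ as well as $\xi_n$. Thus $\rho(z,z')\ge\delta|\lambda|^n$, while $|z-z'|=2|g(\lambda)|$. ∎

## 4. Dendrites without bounded turning

As in [So] and [BH], we prescribe $f$ by its runs and locate $\lambda$ by Rouché's theorem. Competing expansions are eliminated digit by digit, as in Bandt's algorithm [B].

The new ingredient is an exact identity. If $f$ begins with $+,-$, then $f+2z$ and $2-f$ are also $\pm1$ sequences, and $2\lambda$ has the two expansions $f+2z$ and $z(2-f)$. We make shifts of $\pm f$ imitate $f+2z$ for longer and longer times, which forces $\Delta(\lambda)=0$. We end each imitation in a way that destroys the second expansion, which keeps $\lambda$ in $\mathcal T$.

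### 4.1. The parameters

Let $\lambda_0\approx0.366876+0.520259i$ be the root of $1-z+z^2+2z^3$ in the upper half-plane. The real root is $-1.23375\ldots$. Let $\mathbb B$ be the closed disc of radius $10^{-3}$ about $\lambda_0$. On $\mathbb B$ we have $0.635<|z|<0.64$.

A *run* is a maximal block of equal signs. For $\ell\in\{3,4,5\}^{\mathbb N}$ beginning with $333$, let $f^\ell$ be the $\pm1$ sequence that starts with $+1$ and has run lengths $1,1,3,\ell_1,\ell_2,\dots$.

For $\ell=333\ldots$ this series is
$$f^*(z)=\frac{1-z+z^2+2z^3}{1+z^3}.$$
On $\partial\mathbb B$ we have $|1+z^3|<1$, since $\lambda_0^3\approx-0.2485+0.0693i$. Factoring the numerator gives
$$|f^*|>2\cdot10^{-3}\cdot1.03\cdot1.68>0.0034\quad\text{on }\partial\mathbb B.$$
Every $f^\ell$ agrees with $f^*$ through index $16$, so $|f^\ell-f^*|\le2(0.64)^{17}/0.36<0.0029$ there. By Rouché's theorem, $f^\ell$ has exactly one zero $\lambda(\ell)$ in $\mathbb B$.

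Solomyak's set $\mathcal T_0$ consists of the $\lambda(\ell)$ for which $\ell$ contains no $5$.

### 4.2. Forcing a digit

For $\lambda\in\mathbb B$ put
$$t_n=\operatorname{Im}\lambda^n,\qquad\alpha=-t_{-1},\qquad\beta=-t_{-2},\qquad S_k=\sum_{n\ge k}|t_n| .$$
At $\lambda_0$ we have $t_0=0$ and $2t_{n+3}=-t_{n+2}+t_{n+1}-t_n$. The values there, to four decimals, are:

| $n$ | $-2$ | $-1$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|---|
| $t_n$ | $-2.3243$ | $-1.2837$ | $0.5203$ | $0.3817$ | $0.0693$ | $-0.1039$ | $-0.1043$ |

| $n$ | $6$ | $7$ | $8$ | $9$ | $10$ | $11$ | $12$ |
|---|---|---|---|---|---|---|---|
| $t_n$ | $-0.0344$ | $0.0170$ | $0.0264$ | $0.0125$ | $-0.0015$ | $-0.0062$ | $-0.0039$ |

On $\mathbb B$, the number $t_n$ differs from its value at $\lambda_0$ by at most $10^{-3}n(0.64)^{n-1}$ for $n\ge1$, by less than $0.003$ for $n=-1$, and by less than $0.008$ for $n=-2$. Also $S_{13}\le0.64^{13}/0.36<0.0084$, so $S_6<0.1023+0.0024+0.0084$. Hence, throughout $\mathbb B$,
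$$
\begin{gathered}
\alpha>1.28,\quad\beta>2.31,\quad0<t_1<0.522,\quad0.38<t_2<0.384,\\
0<t_3<0.071,\quad-0.106<t_4,t_5<0,\\
S_6<0.114,\quad S_5<0.22,\quad S_3<0.4,\quad S_1<1.31 .
\end{gathered}\tag{1}
$$

Define real-linear functionals $P(z)=-\operatorname{Im}(z/\lambda)$ and $Q(z)=-\operatorname{Im}(z/\lambda^2)$. For a bounded real sequence $y$,
$$P(y(\lambda))=\alpha y_0-\sum_{n\ge1}t_ny_{n+1},\qquad Q(y(\lambda))=\beta y_0+\alpha y_1-\sum_{n\ge1}t_ny_{n+2}.\tag{2}$$
In particular, for $d\in\{-1,0,1\}$,
$$z\in d+\lambda D\quad\Longrightarrow\quad P(z)\le\alpha d+S_1\ \text{ and }\ Q(z)\le\beta d+\alpha+S_1.\tag{3}$$

**Lemma 3.** *Let $\lambda\in\mathbb B$. Let $x$ be a $\pm1$ sequence whose first run has length $r\le5$ and whose second run has length at least $3$. Suppose $\varepsilon\in\mathbb C$ satisfies one of the following:*

- *$r=1$ and $|P(\varepsilon)|\le0.45$;*
- *$r\ge2$ and $|Q(\varepsilon)|\le0.45$;*
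- *$r=3$ and $|Q(\varepsilon)|\le1$.*

*If $x(\lambda)+\varepsilon\in d+\lambda D$ with $d\in\{-1,0,1\}$, then either $d=x_0$, or $r=5$ and $d=0$.*

*Proof.* By symmetry assume $x_0=1$. We use (1), (2) and (3).

If $r=1$, then $x_2=x_3=-1$, so
$$P(x(\lambda))-S_1\ge\alpha-2S_3>0.48 .$$
This excludes $d\le0$.

If $2\le r\le4$, then $x_1=1$ and $x_4=-1$, so
$$Q(x(\lambda))-(\alpha+S_1)\ge\beta-2t_1-2S_3>0.46 .$$
If $r=3$, then also $x_3=-1$, and the bound improves to $\beta-2S_3>1.5$. Again $d\le0$ is excluded.

If $r=5$, then
$$Q(x(\lambda))-(-\beta+\alpha+S_1)\ge2\beta-2S_1>2,$$
which excludes $d=-1$. ∎

### 4.3. The construction

Let $W_0$ be a finite word over $\{3,4\}$ that begins with $333$ and ends with $3$. Let $V_0,V_1,\dots$ be arbitrary finite words over $\{3,4\}$, possibly empty. Put
$$W_{j+1}=W_j\,4\,V_j\,5\,W_j\,333333,\qquad\ell=\lim W_j,\qquad f=f^\ell,\qquad\lambda=\lambda(\ell).\tag{4}$$

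**Proposition 4.** *Every such $\lambda$ lies in $\mathcal T$ and satisfies $\Delta(\lambda)=0$.*

We first set up notation. Let
$$u=f+2z,\qquad w=2-f .$$
Both are $\pm1$ sequences starting with $+1$. The run lengths of $u$ are $5,\ell_1,\ell_2,\dots$, and those of $w$ are $2,3,\ell_1,\ell_2,\dots$. For $n\ge2$ we have $u_n=f_n=-w_n$. Since $f(\lambda)=0$,
$$u(\lambda)=2\lambda,\qquad w(\lambda)=2 .$$

Let $\|W\|$ be the sum of the letters of $W$. Put $m_j=7+\|W_j\|$ and $s_j=w_{m_j}$. Since $\ell$ begins with $W_j4$, the indices $m_j-2,\dots,m_j+1$ form a run of length $4$ in each of $f,u,w$. The preceding run has length $3$.

Say that the letter $5$ displayed in the formula for $W_{i+1}$, and each later copy of it, has *level* $i$. By induction, every $5$ in $W_j$ has some level $i<j$ and is followed, inside $W_j$, by $W_i\,333333$. So if a run of length $5$ starts at an index $k<m_j$, its level $i$ satisfies $i<j$ and $k+5+\|W_i\|+18\le5+\|W_j\|$. Equivalently,
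$$m_j-k-1\ge m_i+17.\tag{5}$$

Define
$$\mathcal E_j=\Big\{s_j\lambda^{m_j}\Big(2-2\lambda^3+\sum_{n\ge4}e_n\lambda^n\Big):e_n\in[-2,2]\Big\},\qquad
\mathcal E_j'=\mathcal E_j+\{\zeta:|\zeta|\le0.01|\lambda|^{m_j}\}.$$
Every element of $\mathcal E_j'$ has modulus less than $6|\lambda|^{m_j}$.

Suppose a run of length $5$ and level $i$ starts at index $k$, and put $x=f_k\,\sigma^kf$. The run lengths of $x$ begin with $5,W_i,3,3,3$, and those of $u$ begin with $5,W_i,4$. So $x$ and $u$ agree through index $m_i$. At the next four indices they equal $s_i(1,1,1,-1)$ and $s_i(-1,1,1,1)$, respectively. Since $u(\lambda)=2\lambda$, we obtain
$$x(\lambda)/\lambda\in2+\mathcal E_i.\tag{6}$$

**Lemma 5.** *For every $j\ge0$, the set $2+\mathcal E_j'$ is disjoint from $D$.*

*Proof.* Assume the statement for all $i<j$; this is vacuous for $j=0$. Write $m=m_j$. Suppose that $w(\lambda)+E=g(\lambda)$, where $E\in\mathcal E_j'$ and $g$ is a $\{-1,0,1\}$ sequence.

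*Step 1: $g_k=w_k$ for $0\le k\le m-5$.* Suppose this holds at all indices below $k$, and put $\varepsilon=\lambda^{-k}E$. Then
$$(\sigma^kw)(\lambda)+\varepsilon=(\sigma^kg)(\lambda)\in g_k+\lambda D,$$
and
$$|P(\varepsilon)|\le2S_{m-k-1}+0.01,\qquad|Q(\varepsilon)|\le2S_{m-k-2}+0.01 .$$
Lemma 3 applies to $\sigma^kw$ in each case:

- If $k\le m-7$, both bounds are less than $0.45$.
- If $k=m-6$, then $r=1$ and $|P(\varepsilon)|<0.45$.
- If $k=m-5$, then $r=3$ and $|Q(\varepsilon)|<0.81$.

Hence $g_k=w_k$, unless a run of length $5$ starts at $k$ and $g_k=0$.

In that exceptional case, let $i<j$ be the level of the run and put $x=w_k\sigma^kw=f_k\sigma^kf$. Since $D=-D$,
$$x(\lambda)/\lambda+w_k\lambda^{-k-1}E=w_k(\sigma^{k+1}g)(\lambda)\in D .$$
By (5),
$$|\lambda^{-k-1}E|\le6(0.64)^{17}|\lambda|^{m_i}<0.01|\lambda|^{m_i}.$$
By (6), this point of $D$ lies in $2+\mathcal E_i'$, contrary to the induction hypothesis. This proves Step 1.

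*Step 2.* By Step 1, the point
$$z=-s_j\big((\sigma^{m-4}w)(\lambda)+\lambda^{4-m}E\big)$$
lies in $D$. The sequence $-s_j\sigma^{m-4}w$ begins with $1,1,-1,-1,-1,-1,1,1$. So $z=y(\lambda)+\zeta$, where $|\zeta|\le0.01|\lambda|^4$ and
$$y=(1,1,-1,-1,-3,-1,1,3,y_8,y_9,\dots),\qquad y_n\in[-3,3].$$
By (1) and (2),
$$
\begin{aligned}
Q(z)&\ge\beta+\alpha+t_1+3t_2+t_3+|t_4|+3|t_5|-3S_6-0.01\\
&\ge(\beta+\alpha+S_1)+2t_2-4S_6-0.01\\
&>\beta+\alpha+S_1+0.29 .
\end{aligned}
$$
This contradicts (3). ∎

*Proof of Proposition 4.* Let $g$ be a $\{-1,0,1\}$ sequence with $g_0=1$ and $g(\lambda)=0$. Suppose it first differs from $f$ at $k\ge1$. Then $(\sigma^kf)(\lambda)\in g_k+\lambda D$. By Lemma 3 with $\varepsilon=0$, a run of length $5$ starts at $k$ and $g_k=0$. Thus $x(\lambda)/\lambda\in D$ for $x=f_k\sigma^kf$. This contradicts (6) and Lemma 5. Hence $g=f$.

Now let $a(\lambda)=a'(\lambda)$ be a point of $A_+\cap A_-$, with $a_0=1$ and $a_0'=-1$. Then $(a-a')/2=f$, so $a=f$ and the point is $0$. Also $0=\pm f(\lambda)$ lies in both pieces. Therefore $\lambda\in\mathcal T$.

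Finally, $2=w(\lambda)\in D$. If a run of length $5$ and level $i$ starts at $k$, then (6) gives
$$\operatorname{dist}(\xi_k,\lambda D)\le|x(\lambda)-2\lambda|\le6|\lambda|^{m_i+1}.$$
All levels occur and $m_i\to\infty$, so $\Delta(\lambda)=0$. ∎

By Proposition 2, all these parameters lie in $\mathcal N$.

### 4.4. Hausdorff dimension

**Proposition 6.** *For each fixed $W_0$, the parameters given by (4) form a set of Hausdorff dimension greater than $0.43$.*

*Proof.* Suppose two series $f,\tilde f$ from (4) first differ at index $n$, and let $\lambda,\tilde\lambda$ be their zeros. Put $\varepsilon=\lambda^{-n}\tilde f(\lambda)$. Then
$$(\sigma^nf)(\lambda)+\varepsilon=(\sigma^n\tilde f)(\lambda)\in-f_n+\lambda D .$$
Lemma 3 forces $|\varepsilon|>0.45|\lambda|^2$. Since $|\tilde f'|<8$ on $\mathbb B$, we get
$$|\lambda-\tilde\lambda|\ge0.02\,(0.635)^n.\tag{7}$$

Let $\kappa>1.22$ be the positive solution of $\kappa^{-3}+\kappa^{-4}=1$. Let $V_j$ have $N_j$ letters, where $N_j$ grows so fast that $W_j$ has $o(N_j)$ letters. Choose all letters of all the $V_j$ independently, taking $3$ and $4$ with probabilities $\kappa^{-3}$ and $\kappa^{-4}$.

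The positions in $\ell$ at which these independent choices first appear have density one. Hence any prescribed string of $n$ initial coefficients of $f$ has probability at most $\kappa^{-n+o(n)}$, uniformly in the string. By (7) and the mass distribution principle, the dimension is at least
$$\frac{\log\kappa}{\log(1/0.635)}>0.43 .\qquad∎$$

Given $\lambda(\ell^*)\in\mathcal T_0$, take $W_0$ to be a long initial word of $\ell^*$ followed by $3$. By Hurwitz's theorem, all the resulting parameters lie as close to $\lambda(\ell^*)$ as we wish. This proves the dimension statement of Theorem B. Its last assertion is proved in §6.

## 5. Existence of the conjugacy

We prove Theorem A(1) and the first assertion of A(4). By (F1) we may assume that $q$ is not p.c.f. Steps 2–4 parallel the treatment of prime ends in [CW], but we do not assume that $\lambda$ is on the boundary of the connectedness locus.

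**Step 1: $A\setminus\{o_1\}$ has at most two components.** An *$r$-tripod* at $z$ consists of three arcs in $A$ from $z$ to the circle $\partial B(z,r)$, lying in the closed disc and disjoint except at $z$.

If the claim fails, there is an $r$-tripod at $o_1$ for some $r<\delta$. An $r$-tripod at $o_n$ misses $0$, so $q$ acts on it as an expanding similarity. Truncating the image gives an $r$-tripod at $o_{n+1}$. So there is one at every $o_n$.

Cover $A$ by finitely many cylinders of diameter less than $r$, and let the finite set $F$ contain a point of each. A cylinder containing a tip of the tripod at $o_n$ is connected and misses $o_n$. Thus $o_n$ separates three points of $F$ from one another. In a dendrite, a triple has at most one such separating point. So $\{o_n\}$ is finite, a contradiction.

**Step 2: two half-circles.** Let $\psi$ be the exterior Riemann map of $A$, fixing $\infty$, and let $\gamma:\mathbb T\to A$ be its boundary map. By symmetry, $\gamma(t+\frac12)=-\gamma(t)$.

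By Step 1, $A\setminus\{0\}$ has two or four components. By (F2), $\gamma^{-1}(0)$ cuts $\mathbb T$ into two or four arcs. Each is mapped into $A_+$ or $A_-$, and antipodal arcs go to opposite pieces. If there are four arcs, the two that go to $A_+$ are therefore adjacent. In either case $\mathbb T$ is the union of two closed half-circles $I_\pm$ with $\gamma(I_\pm)=A_\pm$, whose endpoints map to $0$.

**Step 3: lifting $q$.** The map $z\mapsto(z-1)/\lambda$ sends $\mathbb C\setminus A$ into itself and $A_+$ onto $A$. So
$$G(\zeta)=\psi^{-1}\big((\psi(\zeta)-1)/\lambda\big)$$
is univalent on $|\zeta|>1$, and $|G|\to1$ along $I_+$. By Schwarz reflection, $G$ induces an increasing homeomorphism $\hat q$ from the interior of $I_+$ onto an open arc $I'$, with $\gamma\circ\hat q=q\circ\gamma$.

The endpoints of $I'$ lie in $\gamma^{-1}(o_1)$, and $\gamma(\overline{I'})=A$. If $\overline{I'}\ne\mathbb T$, then its complement contains a component of $\mathbb T\setminus\gamma^{-1}(o_1)$. By (F2), $\gamma(\overline{I'})$ would then miss a component of $A\setminus\{o_1\}$. Hence $I'=\mathbb T\setminus\{\tau\}$ for some $\tau$ with $\gamma(\tau)=o_1$.

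Send the endpoints of $I_+$ to $\tau$, and set $\hat q(t+\frac12)=\hat q(t)$. This makes $\hat q$ an orientation-preserving double covering of $\mathbb T$ with $\gamma\circ\hat q=q\circ\gamma$.

**Step 4: $\hat q$ is conjugate to doubling.** First, no nondegenerate arc $I$ has iterates whose lengths tend to $0$. Otherwise the nondegenerate continua $q^n(\gamma(I))$ would have diameters tending to $0$, contrary to Lemma 1.

On lifts to $\mathbb R$, the limit $h=\lim2^{-n}\hat q^{\,n}$ defines a continuous monotone circle map of degree one with $h\circ\hat q=2h$. Suppose $h$ has a nondegenerate fibre. Its iterates cannot lie in pairwise distinct fibres, since their lengths would tend to $0$. So some $\hat q^{\,k}$ maps a nondegenerate fibre $I$ increasingly into itself.

This map of $I$ is not the identity, because $q^k$ has at most $2^k$ fixed points while $\gamma(I)$ is infinite. If $t\in I$ is not fixed, then the arc between $t$ and $\hat q^{\,k}(t)$ has iterates whose lengths tend to $0$. This is a contradiction, so $h$ is a homeomorphism.

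Put $\Gamma=\gamma\circ h^{-1}$ and $\theta=h(\tau)$. Then $\Gamma(2t)=q(\Gamma(t))$ and $\Gamma(2^n\theta)=o_{n+1}$. The arcs $H_\pm=h(I_\pm)$ are the half-circles bounded by $\theta/2$ and $(\theta+1)/2$.

The orbit of $\theta$ is infinite. It does not accumulate at $\theta$, because $|o_{n+1}-o_1|=|o_n|/|\lambda|\ge\delta$ for $n\ge1$.

**Step 5: the conjugacy.** Take $c$ from (F3); then (F4) applies. Let $\psi_c$ be the inverse Böttcher map and $\Gamma_c:\mathbb T\to J_c$ its boundary map. Put $J_\pm=\Gamma_c(H_\pm)$.

The rays of angles $\theta/2$ and $(\theta+1)/2$ land at $0$, and together with $0$ they separate the plane. Hence $J_+\cap J_-=\{0\}$. Since $J_-=-J_+$, the map $p_c$ sends each of $J_\pm$ homeomorphically onto $J_c$.

Cover $J_c$ by $M$ continua of diameter less than $\epsilon$. By (F4), the image of $J_c$ under any composition of $n$ of the two inverse branches has diameter at most $MC\vartheta^n$.

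Call $\omega\in\{+,-\}^{\mathbb N}$ an *itinerary* of a point if its $n$th iterate lies in the piece labelled $\omega_n$ for every $n\ge0$. In both systems, each $\omega$ is an itinerary of exactly one point. This defines continuous surjections $\pi_A$ and $\pi_J$ from the sequence space onto $A$ and $J_c$.

In both systems the critical value has a unique itinerary, since its orbit misses $0$. It is the same sequence $\nu$ in both, namely the itinerary of $\theta$ with respect to $H_\pm$. Two sequences $\omega,\omega'$ that first differ at index $n$ represent the same point if and only if
$$\sigma^{n+1}\omega=\sigma^{n+1}\omega'=\nu .$$
So $\pi_A$ and $\pi_J$ have the same fibres, and $\varphi=\pi_A\circ\pi_J^{-1}$ is a conjugacy.

**Step 6: extension.** An itinerary of $t\in\mathbb T$ is an itinerary of both $\Gamma(t)$ and $\Gamma_c(t)$. Hence $\varphi\circ\Gamma_c=\gamma\circ h^{-1}$.

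The maps $\psi_c$ and $\psi$ are quotient maps from $\{1\le|\zeta|\le\infty\}$ onto the sphere. The homeomorphism $re^{2\pi it}\mapsto re^{2\pi ih^{-1}(t)}$ carries the fibres of $\psi_c$ onto those of $\psi$. It therefore descends to an orientation-preserving homeomorphism of the sphere that extends $\varphi$. ∎

## 6. Quasisymmetry

Let $\varphi:J_c\to A$ be any conjugacy, and write $p=p_c$. Then $J_c$ is a dendrite, so $p$ has no parabolic cycle. The point $o_1$ is the only point of $A$ with a single preimage. It follows that $0\in J_c$, that $\varphi(0)=0$, and that the critical point of $p$ is non-recurrent. So (F4) applies.

In particular, $J_c$ has bounded turning. If $\varphi$ is quasisymmetric for the Euclidean metrics, then $A$ has bounded turning too. This completes the proof of Theorem B.

The next lemma passes from small to large scale with bounded degree, as in [PR] and [ERS, §3].

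**Lemma 7.** *For nondegenerate continua $E_k\subset G_k\subset J_c$,*
$$\frac{\operatorname{diam}E_k}{\operatorname{diam}G_k}\to0\quad\Longleftrightarrow\quad\frac{\operatorname{diam}\varphi(E_k)}{\operatorname{diam}\varphi(G_k)}\to0 .$$

*Proof.* Fix $0<r<\epsilon/2$ so small that sets of diameter at most $r$ have $\varphi$-images of diameter less than $\delta$. Along the indices with $\operatorname{diam}G_k>r$, the claim follows from the uniform continuity of $\varphi^{\pm1}$. So assume $\operatorname{diam}G_k\le r$ for all $k$.

Let $n_k$ be maximal with $\operatorname{diam}p^j(G_k)\le r$ for all $j\le n_k$. It is finite by Lemma 1. Since $p$ is $4$-Lipschitz on $J_c$, we have $\operatorname{diam}p^{n_k}(G_k)\ge r/4$.

Pick $x_k\in E_k$, and let $U_k$ be the component of $p^{-n_k}(B(p^{n_k}(x_k),\epsilon))$ containing $G_k$. It is simply connected by the maximum principle. Let $\chi_k:\mathbb D\to U_k$ be conformal with $\chi_k(0)=x_k$. Then
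$$B_k=\big(p^{n_k}\circ\chi_k-p^{n_k}(x_k)\big)/\epsilon$$
is a Blaschke product of degree at most $N$ with $B_k(0)=0$.

The set $\{|B_k|\le\frac12\}$ is covered by at most $N$ closed pseudohyperbolic discs of radius $2^{-1/N}$, centred at the zeros of $B_k$. The continuum $\chi_k^{-1}(G_k)$ lies in this set and contains $0$. So it lies in $\{|\zeta|\le s\}$ for some $s=s(N)<1$. By the Schwarz lemma, its diameter is bounded below. Koebe's distortion theorem now gives
$$\operatorname{diam}E_k/\operatorname{diam}G_k\asymp\operatorname{diam}\chi_k^{-1}(E_k).$$

Since $\max_{|\zeta|\le s}|B_k|\ge r/(8\epsilon)$, every locally uniform limit of the $B_k$ is nonconstant. Such a limit cannot vanish on a nondegenerate continuum. Passing to Hausdorff limits, and using the Schwarz lemma for the other direction, we see that $\operatorname{diam}\chi_k^{-1}(E_k)\to0$ if and only if $\operatorname{diam}p^{n_k}(E_k)\to0$.

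By uniform continuity, this is equivalent to $\operatorname{diam}q^{n_k}(\varphi(E_k))\to0$. The diameters of $q^{n_k}(\varphi(G_k))$ are bounded below. Lemma 1, applied to $\varphi(E_k)$ and $\varphi(G_k)$, finishes the proof. ∎

*Proof of Theorem A(2).* Take a sequence of triples $x_k,y_k,z_k\in J_c$ with $y_k,z_k\ne x_k$. Put $E_k=[x_k,y_k]$, $F_k=[x_k,z_k]$ and $G_k=E_k\cup F_k$. Put
$$a_k=\frac{|x_k-y_k|}{|x_k-z_k|},\qquad b_k=\frac{\rho(\varphi x_k,\varphi y_k)}{\rho(\varphi x_k,\varphi z_k)}=\frac{\operatorname{diam}\varphi(E_k)}{\operatorname{diam}\varphi(F_k)} .$$
Since $J_c$ has bounded turning, $a_k\asymp\operatorname{diam}E_k/\operatorname{diam}F_k$.

If $(a_k)$ is bounded, then $\operatorname{diam}F_k/\operatorname{diam}G_k$ is bounded below. By Lemma 7, applied to subsequences, the same holds for the images. So $(b_k)$ is bounded. If moreover $a_k\to0$, then Lemma 7 for $E_k\subset G_k$ gives $b_k\to0$.

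Thus the supremum of the second ratio, over triples whose first ratio is at most $t$, is finite for every $t$ and tends to $0$ with $t$. This nondecreasing function is dominated by a homeomorphism of $[0,\infty)$. ∎

*Proof of Theorem A(3) and A(4).* Conditions (b) and (c) are equivalent by Proposition 2. We saw above that a quasisymmetric conjugacy forces (b). Conversely, under (b) the metric $\rho$ is bi-Lipschitz equivalent to the Euclidean metric, so every conjugacy is quasisymmetric by A(2).

Now let $q$ be postcritically infinite, and let $\varphi$ be the conjugacy of §5. If $\Delta(\lambda)>0$, then A(3), Step 6 and (F5) give a quasiconformal extension. Conversely, a quasiconformal homeomorphism of the sphere is quasisymmetric in the spherical metric. Its restriction $J_c\to A$ is then quasisymmetric for the Euclidean metrics, so $\Delta(\lambda)>0$ by A(3). ∎
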